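\documentclass[twocolumn,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tobs}{t_{\rm obs}}
\newcommand{\tdm}{\tau_{\rm DM}}

\begin{document}

\title{Quantum Limit of Light Dark Matter Search with Nitrogen-Vacancy Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best sensitivity to light dark matter that an ensemble of nitrogen-vacancy centers can reach in an off-resonant search, allowing for any entanglement, error correction and feedback with ideal operations. A large ensemble is equivalent to a light field whose amplitude is the dark matter signal. Spin-lattice relaxation sets the conversion efficiency but produces no background, and counting the quanta of this field is optimal for all masses at once. When magnetic noise is negligible, the reach on the coupling improves with the observation time as $\tobs^{-1/2}$ instead of $\tobs^{-1/4}$. For a room-temperature benchmark with spin-bath noise and a mass of $10^{-7}\,$eV, the optimum is 12 times better than any linear magnetometer and about 70 times better than ideal dynamical decoupling.
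\end{abstract}

\maketitle

\section{Introduction}

Dark matter may consist of light bosons, such as the axion or the dark photon, which act on an electron spin as a weak oscillating magnetic field. Chigusa \textit{et al.}~\cite{Chigusa} proposed to search for this field with nitrogen-vacancy (NV) centers in diamond. Their reach on the coupling improves as $(\tobs\tdm)^{-1/4}$, where $\tobs$ is the observation time and $\tdm$ the dark matter coherence time. Their best projections use dynamical decoupling, which covers a narrow band and is limited by the spin-lattice relaxation time $T_1$. Later proposals use the nuclear spin~\cite{Nuclear}, all three electron levels~\cite{Qutrit}, or entangled probes~\cite{Entangled}.

Relaxation limits the estimation of a field even under arbitrary quantum control~\cite{Adaptive}. For a fluctuating field, it acts at best as a white noise added to the signal~\cite{Tracking}. To discover dark matter, however, one need not estimate its waveform, and bounds on waveform estimation do not fix the best possible reach.

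In this paper, we find that reach for a standard model of NV decoherence. Let $\Gamma$ be the relaxation rate out of the states $\ket{\pm}$, and $S_\xi$ the spectral density of the magnetic noise on one center at the dark matter frequency. For weak signals, the noise level that enters the usual radiometer formula is, per center,
\begin{align}
 S_{\rm lin}=S_\xi+\frac{\Gamma}{4},\qquad
 S_*=\sqrt{S_\xi\left(S_\xi+\frac{\Gamma}{2}\right)} .
 \label{eq:floors}
\end{align}
The first is the best level for any magnetometer with a linear readout. The second is the best level for any sequence at all, and it vanishes with $S_\xi$. We derive the optimum for every signal strength and line shape, with a bound valid for a finite number $N$ of centers and a sequence that saturates it at large $N$.

Several ingredients are known. Photon counting beats linear readout for random signals in bosonic detectors~\cite{Bosonic}, and Ref.~\cite{Lindblad} treats optimal control for white random signals. Projection onto collective spin states suppresses independent excitation noise~\cite{Wstate}, also in combination with error correction~\cite{Fukuda}, although an excitation background remains. Electron-nuclear codes~\cite{Codes} and the conversion of errors into erasures~\cite{Erasure} improve the sensing of deterministic signals. Our bound uses the idea of simulating a noisy channel with a signal-dependent state~\cite{Simulation}. What is new here is the equivalence, in both directions, between a relaxing spin ensemble under arbitrary control and a light field, and the exact reach that follows from it.

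Sec.~\ref{sec:NV} describes the NV ensemble. Sec.~\ref{sec:DM} describes the signal and states the result. We prove the bound in Sec.~\ref{sec:bound} and saturate it in Sec.~\ref{sec:count}. Sec.~\ref{sec:sens} compares the sensitivity with that of earlier methods, and Sec.~\ref{sec:con} concludes. We set $\hbar=c=1$.

\section{Magnetometry with relaxing NV centers}
\label{sec:NV}

\subsection{Spin dynamics}

The ground state of an NV center is a triplet $\ket{\mu}$ with $S_z=\mu=0,\pm1$. In the frame rotating with the zero-field splitting and the bias field, we describe center $i$ by
\begin{align}
 \dot\rho={}&-i\left[(b+\xi_i)S_z+\zeta_iS_z^2,\rho\right]\notag\\
 &+\sum_{\mu'\ne\mu}\left(L_{\mu'\mu}\rho L_{\mu'\mu}^\dagger-\tfrac12\{L_{\mu'\mu}^\dagger L_{\mu'\mu},\rho\}\right),
 \label{eq:master}
\end{align}
where $L_{\mu'\mu}=\sqrt{w_{\mu'\mu}}\ket{\mu'}\!\bra{\mu}$. The relaxation rates are $w_{0\pm}=w_{\pm0}=\Omega>0$ and $w_{+-}=w_{-+}=\gamma$~\cite{Cambria}, and we define
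\begin{align}
 \Gamma\equiv\Omega+\gamma .
\end{align}
The signal $b(t)=\gamma_eB_z^{\rm eff}(t)$ is common to all centers. As in the off-resonant search of Ref.~\cite{Chigusa}, we drop the transverse components, so the dark matter mass $m$ and the control rates should lie well below the $\ket0\leftrightarrow\ket\pm$ transition frequencies.

The field $\xi_i(t)$ is the local magnetic noise, which is responsible for $T_2^*$ and $T_2$. Let $f_k(t)$ be the real orthonormal Fourier functions on $[0,\tobs]$, with frequencies $\omega_k$. We take the coefficients of the $\xi_i$ in this basis to be independent centered Gaussian variables with variance $S_\xi(\omega_k)$. The function $S_\xi$ is bounded but otherwise arbitrary. The term $\zeta_i(t)$ represents strain, electric and temperature noise, and may be any process independent of $b$ and $\xi$.

By a \textit{sequence} we mean any signal-independent protocol applied to $N$ such centers and to any number of noiseless ancillas. It may include entangled states, instantaneous gates, intermediate measurements and feedback.

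\subsection{Flagging the relaxation}

Let $\ket\uparrow$ and $\ket\downarrow$ be two states of the nitrogen nuclear spin, which we treat as a noiseless ancilla. For each electron-nuclear pair, define
\begin{align}
 \ket g=\frac{\ket{+\uparrow}+\ket{-\downarrow}}{\sqrt2},\qquad
 \ket e=\frac{\ket{+\uparrow}-\ket{-\downarrow}}{\sqrt2}.
\end{align}
We call their span the code space.\footnote{The hyperfine term $\propto S_zI_z$ and the nuclear Zeeman term give known phases in the code space, which can be compensated.} On this space $S_z^2=1$, so $\zeta_i$ has no effect, while $S_z$ acts as $Z=\ket g\!\bra e+\ket e\!\bra g$.

Both $\ket{+\uparrow}$ and $\ket{-\downarrow}$ relax at the rate $\Gamma$. A jump changes the electron and leaves the nucleus alone, so it always takes the pair out of the code space. A measurement of the projector onto the code space therefore \textit{flags} the jump without disturbing the other pairs, and the nucleus still holds the value $z=\pm1$ of $Z$. A magnetic field turns $\ket g$ into $\ket e$, but a single relaxation event cannot.

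\section{Effects of dark matter}
\label{sec:DM}

We use the usual Gaussian description of the halo field~\cite{Foster},
\begin{align}
 b(t)=\sum_{k=1}^Kb_kf_k(t).
\end{align}
The $b_k$ are independent centered Gaussian variables with variance $S_b(\omega_k)$, and the $K$ modes come in sine and cosine pairs. For the axion, the effective field of Ref.~\cite{Chigusa}, averaged over time and direction, gives
\begin{align}
 \braket{b^2}=\frac{g_{aee}^2\rho_{\rm DM}v_{\rm DM}^2}{3m_e^2}
 \simeq\left(3.0\times10^3\,{\rm s^{-1}}\,g_{aee}\right)^2
 \label{eq:b2}
\end{align}
for $\rho_{\rm DM}=0.4\,{\rm GeV/cm^3}$ and $v_{\rm DM}=10^{-3}$. For the dark photon, $g_{aee}$ is replaced by $e\epsilon$, up to the angular and shielding factors discussed there. It is convenient to define
\begin{align}
 \alpha_k=\sqrt{\frac N\Gamma}\,b_k,\quad
 s_k=\frac{NS_b(\omega_k)}{\Gamma},\quad
 \nu_k=\frac{S_\xi(\omega_k)}{\Gamma},
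\end{align}
and
\begin{align}
 n\equiv\sum_ks_k=\frac{N\braket{b^2}\tobs}{\Gamma}.
 \label{eq:n}
\end{align}

A sequence ends in a state $\rho_0$ without dark matter and in a state $\rho_1$ with it. Both include all measurement records. We measure the sensitivity by
\begin{align}
 q\equiv-\ln F(\rho_0,\rho_1),\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2 .
\end{align}
The smallest possible sum of the false-alarm and miss probabilities lies between $1-\sqrt{1-e^{-q}}$ and $e^{-q/2}$~\cite{Fuchs}. For a Gaussian statistic the significance is $2\sqrt q$ standard deviations. For Poisson counting without background, $q$ is the expected number of events. We define the reach by $q=3$, which in the latter case is the $95\%$ exclusion limit.

The light field to be compared with the ensemble has $K$ modes and the state
\begin{align}
 \sigma_\alpha&=\bigotimes_{k=1}^K\varrho(\alpha_k,\nu_k),\\
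 \varrho(\alpha,\nu)&=\int\frac{dy}{\sqrt{2\pi\nu}}\,e^{-(y-\alpha)^2/2\nu}\ket y\!\bra y ,
\end{align}
where $\ket y$ is the coherent state of real amplitude $y$. Without dark matter, mode $k$ is in $\varrho(0,\nu_k)$. With it, the average over $\alpha_k$ gives $\varrho(0,\nu_k+s_k)$.

Let us find how well these two states can be distinguished. For centered one-mode Gaussian states with covariance matrices $A$ and $B$, normalized to unity for the vacuum, the fidelity is~\cite{Scutaru}
\begin{align}
 F=\frac{2}{\sqrt{\det(A+B)+\Lambda}-\sqrt\Lambda},
\end{align}
with $\Lambda=(\det A-1)(\det B-1)$. The state $\varrho(0,\nu)$ has $A={\rm diag}(1+4\nu,1)$. In terms of $r(\nu)\equiv{\rm arcsinh}\sqrt{2\nu}$, this gives
\begin{align}
 F\big(\varrho(0,\nu),\varrho(0,\nu')\big)=\frac{1}{\cosh(r-r')} .
 \label{eq:sech}
\end{align}
Photon counting attains this value. Indeed, the probability of $l$ photons is
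\begin{align}
 P_\nu(l)=\binom{2l}{l}\frac{\tanh^{2l}r}{4^l\cosh r},
\end{align}
and $\sum_l\binom{2l}{l}(x/4)^l=(1-x)^{-1/2}$ gives $(\sum_l\sqrt{P_\nu P_{\nu'}})^2=1/\cosh(r-r')$. The sensitivity of the light field is therefore
\begin{align}
 q_*=\sum_{k=1}^K\ln\cosh\left[r(\nu_k+s_k)-r(\nu_k)\right].
 \label{eq:qstar}
\end{align}

Our main result is that $q_*$ is also the optimal sensitivity of the NV ensemble, in the following sense.

\textit{(a)} For every $N$ and every sequence,
\begin{align}
 \sqrt{2-2e^{-q/2}}&\le\sqrt{2-2e^{-q_*/2}}+2\delta,
 \label{eq:bound}\\
 \delta&=\sqrt{\frac{3}{4\Gamma_0N\tobs}}\,\sum_{k=1}^K(s_k+\nu_k),
 \label{eq:delta}
\end{align}
where $\Gamma_0=\min(\Gamma,2\Omega)$.

\textit{(b)} There are sequences for which $q$ comes arbitrarily close to $q_*$ as $N\to\infty$ at fixed $s_k$. They do not depend on the $s_k$.

Modes with $s_k=0$ do not contribute to $q_*$. In (a) we may thus keep only the modes of the dark matter line, and in (b) we may include the whole search band.

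\section{Bound on arbitrary sequences}
\label{sec:bound}

To prove (a), we show that someone who holds only $\sigma_\alpha$, and does not know $\alpha$, can imitate the ensemble.

\textit{(i) Separation of the noise:}
Let $\bar\xi_k$ be the $k$th Fourier coefficient of $\xi_i$ averaged over the centers. It has variance $S_\xi(\omega_k)/N$. Define
\begin{align}
 a(t)=\sum_{k=1}^K(b_k+\bar\xi_k)f_k(t).
\end{align}
The remainders $\xi_i-\sum_{k\le K}\bar\xi_kf_k$ are uncorrelated with the $\bar\xi_k$, and hence independent of $a$. The imitator can generate them and the $\zeta_i$, and apply them to $N$ noiseless spin triplets.

The state $\sigma_\alpha$ is the average over $\bar\xi$ of the coherent state with amplitudes $\sqrt{N/\Gamma}\,(b_k+\bar\xi_k)$. The imitator releases these modes as a traveling wave with profiles $f_k(t)$, and splits it equally into $N$ beams. At fixed $a$, each beam is coherent with amplitude $a(t)/\sqrt\Gamma$.

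\textit{(ii) Imitation of one center:}
A time bin $dt$ of one beam is a mode $c$ in the coherent state of amplitude $a\sqrt{dt/\Gamma}$. Couple it to one triplet through $\exp[-i\sqrt{\Gamma dt}\,S_z(c+c^\dagger)]$, and then count its photons. If there is none, the spin is acted on by
\begin{align}
 \exp\left[-iaS_z\,dt-\frac12\left(\Gamma S_z^2+\frac{a^2}{\Gamma}\right)dt\right].
\end{align}
A photon is found at the rate $\Gamma\mu^2+a^2/\Gamma$ in level $\mu$. In that case, measure $S_z$ and move the spin to another level. From $\ket\pm$, move it to $\ket0$ with probability $\Omega/\Gamma$ and to $\ket\mp$ with probability $\gamma/\Gamma$. From $\ket0$, move it to $\ket+$ or $\ket-$ with equal probability. In addition, apply the jumps $L_{\pm0}$ at their true rate $\Omega$.

For $dt\to0$, this reproduces Eq.~\eqref{eq:master} with the correct Hamiltonian and with jump operators $L'$ whose rates are
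\begin{align}
 w'_{\mu'\pm}=w_{\mu'\pm}\left(1+\frac{a^2}{\Gamma^2}\right),\qquad
 w'_{\pm0}=\Omega+\frac{a^2}{2\Gamma}.
\end{align}
None of these operations requires knowledge of $a$. Running a given sequence on the imitated centers therefore produces $\mathcal E(\sigma_\alpha)$ for a fixed quantum channel $\mathcal E$.

\textit{(iii) Error of the imitation:}
Fix the signal and all the classical noise. Purify the sequence, and dilate the true and imitated dynamics on the same environment. Call the resulting pure states $\ket\Psi$ and $\ket{\Psi'}$. Between gates, $X=\Tr_{\rm env}\ket{\Psi'}\!\bra\Psi$ obeys~\cite{Gammelmark}
\begin{align}
 \dot X=-i[H,X]+\sum\left(L'XL^\dagger-\tfrac12L'^\dagger L'X-\tfrac12XL^\dagger L\right),
\end{align}
where the sum runs over centers and jumps. Gates leave $\Tr X$ unchanged. Since $L^\dagger L'=L'^\dagger L$, we have
\begin{align}
 \frac{d}{dt}\Tr X=-\frac12\Tr\left[\sum(L'-L)^\dagger(L'-L)X\right].
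\end{align}
For one center the operator in this sum is diagonal. By $\sqrt{1+x}-1\le x/2$, its entries are at most $a^4/(4\Gamma^3)$ for $\mu=\pm1$ and $a^4/(8\Omega\Gamma^2)$ for $\mu=0$. Also $\|X\|_1\le1$.

By Uhlmann's theorem, $|\Tr X|$ is a lower bound on $\sqrt F$ between the true and imitated final states. Since $\sqrt F$ is jointly concave, we may average over the classical variables and obtain
\begin{align}
 1-\sqrt F\le\frac{N}{8\Gamma^2\Gamma_0}\int_0^{\tobs}\braket{a(t)^4}\,dt .
 \label{eq:err}
\end{align}

\textit{(iv) Comparison of the hypotheses:}
With dark matter, $a(t)$ is Gaussian with variance $\Gamma\sum_k(s_k+\nu_k)/(N\tobs)$, and $\braket{a^4}=3\braket{a^2}^2$. Equation~\eqref{eq:err} then bounds the Bures distance $(2-2\sqrt F)^{1/2}$ between the true and imitated states by $\delta$. Without dark matter the error bound is smaller. The Bures distance obeys the triangle inequality and does not increase under $\mathcal E$, which proves Eq.~\eqref{eq:bound}.

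The right-hand side of Eq.~\eqref{eq:err} is $O(1/N)$ also for any fixed $\alpha$. We will use this in Sec.~\ref{sec:sens}.

\section{Counting magnetometry}
\label{sec:count}

To prove (b), we go in the opposite direction and produce $\sigma_\alpha$ from the ensemble. Divide $\tobs$ into slices of length $\tau$ with midpoints $t_j$. Each slice has an ancilla oscillator with $[x_j,p_j]=i$.

Within a slice, a pair in the code space has no jump with probability $\eta=e^{-\Gamma\tau}$. It ends outside the code space with probability $p_f=\Gamma\tau+O(\tau^2)$. It leaves and returns with probability $p_r=O(\tau^2)$. These probabilities do not depend on the code state. We set $h=\sqrt{2/(Np_f)}$ and perform steps (i)--(iii) in every slice.

\textit{(i) Preparation:}
Prepare the oscillator in a real Gaussian wave function $\psi(x)$ with position variance $W$, and every pair in $\ket g$. Apply to each pair the rotation $R(\vartheta)=\exp[\frac\vartheta2(\ket e\!\bra g-\ket g\!\bra e)]$, with the angle $\vartheta=hx$ controlled by the oscillator.

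\textit{(ii) Free precession:}
A pair without a jump evolves by $e^{-i\phi Z}$. Here $\phi$ is the sum of $\theta_j$, the integral of $b$ over the slice, and the integral of $\xi_i$. A pair that leaves and returns has revealed $Z$ to the lattice, which is equivalent to a uniformly random $\phi$.

\textit{(iii) Reading the flags:}
Check whether each pair is in the code space. If it is not, measure $z$ on the nucleus. This multiplies the wave function of the oscillator by
\begin{align}
 M_z(x)=\frac{\cos(hx/2)+z\sin(hx/2)}{\sqrt2}.
\end{align}
If it is, apply $R(hx)^\dagger$, which leaves the pair in
\begin{align}
 (\cos\phi-i\sin\phi\sin hx)\ket g-i\sin\phi\cos hx\ket e .
 \label{eq:pair}
\end{align}
Finally, shift $x$ by $-(h/2)\sum z$, summed over the flagged pairs, and reset all pairs.

\textit{(iv) Measurement:}
After the last slice, combine the annihilation operators $c_j$ of the oscillators into the $K$ modes $\sum_j\sqrt\tau f_k(t_j)c_j$, and count their quanta. These modes are orthonormal once $\tau<\pi/\max_k\omega_k$.

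Let us compute the state before step (iv) at fixed $\alpha$. At given oscillator positions the centers are independent. The characteristic function $\chi=\braket{e^{i(u\cdot x+v\cdot p)}}$ is therefore exactly
\begin{align}
 \chi=\int\prod_j\left[dx_j\,e^{iu_jx_j}\psi(x_j^+)\psi(x_j^-)\right]
 \Big\langle\prod_j\kappa_j\Big\rangle^{N},
 \label{eq:chi}
\end{align}
where $x_j^\pm=x_j\pm v_j/2$, and the average is over the noise and jumps of one center. We drop the index $j$ for a moment. In a flagged slice,
\begin{align}
 \kappa&=\sum_ze^{-ihuz/2}M_z(x^+)M_z(x^-)\notag\\
 &=\cos\frac{hu}{2}\cos\frac{hv}{2}-i\sin hx\,\sin\frac{hu}{2}.
 \label{eq:kflag}
\end{align}
In an unflagged slice, $\kappa$ is the overlap of the states \eqref{eq:pair} at $x^-$ and $x^+$,
\begin{align}
 \kappa=1-\sin^2\!\phi\,(1-\cos hv)-i\sin2\phi\,\cos hx\,\sin\frac{hv}{2}.
 \label{eq:kcode}
\end{align}
In both cases $|\kappa|\le1$.

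Let $C_{jl}$ be the covariance of the integrals of $\xi_i$ over slices $j$ and $l$. By stationarity, $C_{jj}\equiv C_0$ is independent of $j$. Both $h$ and $\theta_j$ are $O(N^{-1/2})$. Expanding Eqs.~\eqref{eq:kflag} and \eqref{eq:kcode} and taking the Gaussian averages, we find
\begin{align}
 \Big\langle\prod_j\kappa_j\Big\rangle={}&1-\frac1N\bigg[\frac{u^2+v^2}{4}+iu\cdot x+i\sqrt2\,v\cdot\beta\notag\\
 &\qquad\qquad+\frac{v^TQv}{p_f}\bigg]+O(N^{-3/2}),
 \label{eq:expand}
\end{align}
where
\begin{align}
 \beta_j&=\eta e^{-2C_0}\sqrt{N/p_f}\;\theta_j,\\
 Q_{jj}&=\tfrac12\eta\left(1-e^{-2C_0}\right)+\tfrac12p_r,
 \label{eq:Qjj}\\
 Q_{jl}&=\tfrac14\eta^2e^{-4C_0}\sinh4C_{jl}\qquad(j\ne l).
\end{align}
The first two terms in the bracket come from the flagged slices. In the limit $N\to\infty$, the second of them cancels the factor $e^{iu\cdot x}$ in Eq.~\eqref{eq:chi}. Dominated convergence gives
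\begin{align}
 \chi\to\exp\left[-\frac{u^2+v^2}{4}-i\sqrt2\,v\cdot\beta-\frac{v^TQv}{p_f}-\frac{v^2}{8W}\right].
 \label{eq:limit}
\end{align}
The first term is that of the vacuum. Thus the flagged jumps leave the oscillators in their ground state.

Now let $W\to\infty$ and $\tau\to0$. We have $\|C\|\le\tau\sup S_\xi$. The matrix $Q-\eta^2e^{-4C_0}C$ has diagonal entries $O(\tau^2)$, and off-diagonal entries $O(\tau^3)$ of which there are fewer than $\tobs/\tau$ per row. Hence $\|Q-C\|=O(\tau^2)$.

Let $\bar f_k$ be the step function equal to $f_k(t_j)$ on slice $j$, so that $\bar f_k\to f_k$ in $L^2$. For the modes of step (iv), the displacement and the noise matrix are, up to terms that vanish with $\tau$,
\begin{align}
 \sqrt{\frac N\Gamma}\int\bar f_k\,b\,dt&\to\alpha_k,\\
 \frac1\Gamma\left\langle\int\bar f_k\xi_i\,dt\int\bar f_{k'}\xi_i\,dt\right\rangle&\to\nu_k\delta_{kk'}.
\end{align}
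Their characteristic function therefore tends to
\begin{align}
 \prod_k\exp\left[-\frac{u_k^2+v_k^2}{4}-i\sqrt2\,\alpha_kv_k-\nu_kv_k^2\right].
\end{align}
This is the characteristic function of $\sigma_\alpha$, with the phase of each mode rotated by $-\pi/2$.

Pointwise convergence of characteristic functions to that of a state implies convergence in trace norm~\cite{Levy}. This remains true after averaging over $\alpha$, by dominated convergence. The distributions of the counts therefore tend to $\prod_kP_{\nu_k}$ without dark matter and to $\prod_kP_{\nu_k+s_k}$ with it. Their fidelity tends to $e^{-q_*}$, which proves (b).

\section{Sensitivity}
\label{sec:sens}

\subsection{Linear magnetometry}

We call a sequence \textit{linear} if at large $N$ its data are equivalent to a Gaussian vector whose mean is linear in $\alpha$ and whose covariance is fixed. The Ramsey, echo and decoupling sequences of Refs.~\cite{Chigusa,Qutrit} are linear by local asymptotic normality, since they collect independent outcomes with nonzero probabilities. Squeezed or error-corrected versions with a Gaussian readout also belong to this class.

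Let $I$ be the Fisher matrix of the data for $\alpha$. The fidelity between the data at $\alpha$ and at $0$ is $e^{-\alpha^TI\alpha/4}$. By Sec.~\ref{sec:bound} it is at least $F(\sigma_\alpha,\sigma_0)=\exp[-\sum_k\alpha_k^2/(1+4\nu_k)]$~\cite{Scutaru}. It follows that $I\le{\rm diag}\,[1/(\nu_k+\frac14)]$, which is a bound of the type found in Ref.~\cite{Tracking}. The data can then be generated, by linear processing and added noise, from measurements of the $\alpha_k$ with variances $\nu_k+\frac14$. Hence
\begin{align}
 q\le q_{\rm lin}=\sum_k\ln\cosh\left[\frac12\ln\left(1+\frac{s_k}{\nu_k+1/4}\right)\right].
 \label{eq:qlin}
\end{align}
Equality is reached by homodyne detection in step (iv) of Sec.~\ref{sec:count}.

For $s_k\ll\nu_k$, both Eq.~\eqref{eq:qstar} and Eq.~\eqref{eq:qlin} take the radiometer form $\frac18\sum_k(NS_b/S)^2$. The noise levels are $S=S_*$ and $S=S_{\rm lin}$ of Eq.~\eqref{eq:floors}.

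\subsection{Reach on the coupling}

For estimates we take a flat line of angular width $1/\tdm=mv_{\rm DM}^2$. It contains $K=\tobs/(\pi\tdm)\gg1$ modes, with $s_k=n/K$ and $\nu_k=\nu$. The condition $q_*=3$ becomes $r(\nu+n/K)-r(\nu)\simeq\sqrt{6/K}$. Solving this and $q_{\rm lin}=3$ for $n$, we obtain
\begin{align}
 n_*&\simeq3(1+4\nu)+2\sqrt{3K\nu(1+2\nu)},
 \label{eq:nstar}\\
 n_{\rm lin}&\simeq(1+4\nu)\sqrt{3K/2}.
 \label{eq:nlin}
\end{align}
Equations~\eqref{eq:b2} and \eqref{eq:n} convert $n$ into a coupling,
\begin{align}
 g_{aee}\simeq7.9\times10^{-13}\sqrt n
 \left(\frac{\Gamma}{180\,{\rm s^{-1}}}\frac{10^{12}}{N}\frac{1\,{\rm yr}}{\tobs}\right)^{1/2}.
 \label{eq:g}
\end{align}
The gain over the best linear magnetometer is
\begin{align}
 \frac{g_{\rm lin}}{g_*}\simeq
 \begin{cases}
 (8\nu)^{-1/4}, & 1/K\ll\nu\ll1,\\[2pt]
 \left(\dfrac{\tobs}{6\pi\tdm}\right)^{1/4}, & \nu\ll1/K.
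 \end{cases}
\end{align}
In the second regime, $g_*\propto\tobs^{-1/2}$ and is independent of the mass. For $\nu\gtrsim1$ there is almost no gain, and Eq.~\eqref{eq:bound} shows that linear readout is then nearly optimal.

Let us also evaluate the decoupling sequence of Ref.~\cite{Chigusa} with the same criterion. We tune it to the correct mass, neglect $\xi_i$, and give it the longest coherence time allowed by relaxation, $T_2^{\max}=2/(3\Omega+\gamma)$. Each run lasts $\tau=T_2^{\max}/2$ and measures the phase with variance $e/N$. The pulses rectify one quadrature of the signal with efficiency $2/\pi$. This amounts to $K/2$ modes with the noise level $S=\pi^2e/(4T_2^{\max})$. For $\gamma=2\Omega$ we have $S\simeq5.6\,\Gamma$, and the threshold is $n_{\rm DD}\simeq39\sqrt K$.

As a benchmark we use the room-temperature rates $\Omega\simeq60\,{\rm s^{-1}}$ and $\gamma\simeq120\,{\rm s^{-1}}$~\cite{Cambria}. We model the spin bath by a Lorentzian spectrum with variance $\Delta^2$ and a long correlation time $\tau_c$. Its echo time satisfies $T_2^3=12\tau_c/\Delta^2$~\cite{Barry}, so that
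\begin{align}
 S_\xi(m)\simeq\frac{2\Delta^2}{m^2\tau_c}=\frac{24}{m^2T_2^3}.
\end{align}
We take $T_2=100\,\mu$s as in Ref.~\cite{Chigusa}. Table~\ref{tab} lists the results. At $m=10^{-7}\,$eV, the optimum improves on every linear magnetometer by a factor of 12 and on ideal decoupling by a factor of about 70. Without magnetic noise, the first factor would be about 130. Moreover, $g_*$ applies to all masses in one run, whereas one decoupling sequence covers a band of width about $1/T_2^{\max}$.

\begin{table}[t]
\caption{Reach on $g_{aee}$ for $N=10^{12}$ and $\tobs=1\,$yr, evaluated from Eqs.~\eqref{eq:nstar}--\eqref{eq:g} and $n_{\rm DD}$. The entries scale as $N^{-1/2}$. For $\nu=0$, one has $g_*=1.4\times10^{-12}$ at all masses. The correction in Eq.~\eqref{eq:delta} is $\delta<2\times10^{-5}$ in every row.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$ [eV] & $\nu$ & $10^{11}g_{\rm DD}$ & $10^{11}g_{\rm lin}$ & $10^{11}g_*$\\
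\hline
$10^{-9}$ & $5.8\times10^{-2}$ & 31 & 6.1 & 4.7\\
$10^{-8}$ & $5.8\times10^{-4}$ & 55 & 9.8 & 2.5\\
$10^{-7}$ & $5.8\times10^{-6}$ & 98 & 17 & 1.4
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{A sequence without squeezing}

The sequence of Sec.~\ref{sec:count} entangles the centers strongly. At a known mass, the linear limit can be beaten with less. We take white $\xi_i$ in this subsection.

Prepare every pair in $\ket g$. For a time $\tau$, exchange $\ket+$ and $\ket-$ at intervals $\pi/m$, and monitor the flags continuously in the frame of the pulses. Each of the $N'$ unflagged pairs ends in the state
\begin{align}
 e^{-i\phi Z}\left[(1-p)\ket g\!\bra g+p\ket e\!\bra e\right]e^{i\phi Z},
\end{align}
where $\phi$ is the rectified signal phase and $p=(1-e^{-2S_\xi\tau})/2$. Relaxation does not contribute to $p$. In the spirit of Ref.~\cite{Wstate}, measure the collective excitation number $O=A^\dagger A/N'$, where $A=\sum_i\ket g\!\bra e_i$ runs over these pairs. For any $N'\ge1$,
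\begin{align}
 \braket O=p+(1-2p)\sin^2\!\phi+\frac{N'-1}{4}(1-2p)^2\sin^22\phi .
\end{align}
At $\phi=0$, only the terms of $O^2$ with paired indices survive. They give $\braket{O^2}=[N'p+N'(N'-1)(p^2+p(1-p))]/N'^2=p$, so the variance is $p(1-p)$.

For $1/m\ll\tau\ll\tdm$, we have $\braket{\phi^2}=(4/\pi^2)\braket{b^2}\tau^2$. Choose $\tau=1/\Gamma$, so that $\braket{N'}=N/e$ and $p\simeq\nu$ for $\nu\ll1$. Summed over all runs, the mean signal is
\begin{align}
 \frac{4n}{\pi^2e}\simeq0.15\,n,
\end{align}
and the background has mean and variance $\nu\Gamma\tobs$. When this background is large, the significance is $0.15\,n/\sqrt{\nu\Gamma\tobs}$. It exceeds the best linear value $n\sqrt{8/K}$ if $\nu\lesssim9\times10^{-4}/(\Gamma\tdm)$.

For $\nu=0$, one can simply count the pairs found in $\ket e$, with no operation between different centers. The threshold is then $n\simeq20$. This gives the $\tobs^{-1/2}$ scaling and is within a factor of 2.6 of the optimal coupling.

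\section{Conclusions and discussion}
\label{sec:con}

We found the quantum limit of the off-resonant NV search for light dark matter, Eq.~\eqref{eq:qstar}. Within the model \eqref{eq:master}, no sequence exceeds it beyond the correction in Eq.~\eqref{eq:bound}, and counting magnetometry attains it for a large ensemble. The only background is the magnetic noise at the dark matter frequency. Spin-lattice relaxation limits the number of signal quanta to $N\braket{b^2}\tobs/\Gamma$, but it does not imitate them.

These are limits of principle, and Table~\ref{tab} is not a forecast for a present device. We assumed perfect gates, readout and nuclear memory, and no dead time. We neglected interactions between centers and extrapolated a Lorentzian bath spectrum to high frequency. The optimal sequence needs $\tau\ll1/m$ and collective spin fluctuations that exceed the projection noise by $1/(\Gamma\tau)$ in variance, which is far beyond existing experiments. We proved that it converges at large $N$, but did not bound the rate of convergence.

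Two imperfections can be read off from our formulas. If a small fraction $\varepsilon_f$ of the jumps returns to the code space unrecorded, Eq.~\eqref{eq:Qjj} shows that $\nu$ increases by $\varepsilon_f/2$. Magnetic noise common to all centers, with spectrum $S_c$, enters like the signal and increases $\nu$ by $NS_c/\Gamma$. A tenfold gain over linear readout requires a total $\nu$ of about $10^{-5}$.

Finally, the removal of the relaxation background relies on the longitudinal coupling. In the resonance search of Ref.~\cite{Chigusa}, the signal couples to $\sigma_x$ and $\sigma_y$ of the transition $\ket0\leftrightarrow\ket+$. The jumps $L_{+0}$ and $L_{0+}$ with equal rates generate the same dynamics as classical white noise of strength $\Omega/2$ on these two operators. No flag can separate that noise from the signal. Unless the lattice is cooled below the transition energy, a search free of relaxation background is thus possible only off resonance.

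\begin{thebibliography}{99}

\bibitem{Chigusa}
S.~Chigusa, M.~Hazumi, E.~D.~Herbschleb, N.~Mizuochi and K.~Nakayama, JHEP \textbf{03} (2025) 083, arXiv:2302.12756.

\bibitem{Nuclear}
S.~Chigusa, M.~Hazumi, E.~D.~Herbschleb, Y.~Matsuzaki, N.~Mizuochi and K.~Nakayama, arXiv:2407.07141; arXiv:2511.16732.

\bibitem{Qutrit}
X.~Ma, V.~Takhistov, N.~Mizuochi and E.~D.~Herbschleb, arXiv:2510.19918.

\bibitem{Entangled}
T.~Sichanugrist \textit{et al.}, arXiv:2410.21699;
A.~Bodas, S.~Ghosh and R.~Harnik, arXiv:2510.11795;
N.~Kaufmann and A.~S.~S{\o}rensen, arXiv:2610.25912.

\bibitem{Adaptive}
R.~Demkowicz-Dobrza\'nski, J.~Czajkowski and P.~Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).

\bibitem{Tracking}
E.~Roda-Salichs, J.~Ko{\l}ody\'nski and J.~Calsamiglia, arXiv:2612.37266.

\bibitem{Bosonic}
S.~Ng \textit{et al.}, Phys. Rev. A \textbf{93}, 042121 (2016);
H.~Shi and Q.~Zhuang, npj Quantum Inf. \textbf{9}, 27 (2023);
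J.~W.~Gardner \textit{et al.}, arXiv:2404.13867;
J.~W.~Gardner, T.~Gefen and M.~Fadel, arXiv:2606.18133.

\bibitem{Lindblad}
J.~W.~Gardner, S.~A.~Haine, J.~J.~Hope, Y.~Chen and T.~Gefen, arXiv:2501.03364.

\bibitem{Wstate}
J.~Shu, B.~Xu and Y.~Xu, arXiv:2410.22413;
S.~Chen \textit{et al.}, arXiv:2510.01816.

\bibitem{Fukuda}
H.~Fukuda, T.~Moroi and T.~Sichanugrist, arXiv:2511.03253.

\bibitem{Codes}
G.~Arrad, Y.~Vinkler, D.~Aharonov and A.~Retzker, Phys. Rev. Lett. \textbf{112}, 150801 (2014);
E.~M.~Kessler, I.~Lovchinsky, A.~O.~Sushkov and M.~D.~Lukin, Phys. Rev. Lett. \textbf{112}, 150802 (2014);
T.~Unden \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 230502 (2016).

\bibitem{Erasure}
P.~Niroula \textit{et al.}, Phys. Rev. Lett. \textbf{133}, 080801 (2024);
M.~Arieli, A.~Retzker and T.~Gefen, arXiv:2603.11807;
X.~Liu \textit{et al.}, arXiv:2607.26502.

\bibitem{Simulation}
J.~Ko{\l}ody\'nski and R.~Demkowicz-Dobrza\'nski, New J. Phys. \textbf{15}, 073043 (2013);
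R.~Demkowicz-Dobrza\'nski and L.~Maccone, Phys. Rev. Lett. \textbf{113}, 250801 (2014);
J.~Amor\'os-Binefa and J.~Ko{\l}ody\'nski, New J. Phys. \textbf{23}, 123030 (2021).

\bibitem{Cambria}
M.~C.~Cambria \textit{et al.}, arXiv:2007.11529; Phys. Rev. Lett. \textbf{130}, 256903 (2023).

\bibitem{Foster}
J.~W.~Foster, N.~L.~Rodd and B.~R.~Safdi, Phys. Rev. D \textbf{97}, 123006 (2018).

\bibitem{Fuchs}
C.~A.~Fuchs and J.~van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).

\bibitem{Scutaru}
H.~Scutaru, J. Phys. A \textbf{31}, 3659 (1998).

\bibitem{Gammelmark}
S.~Gammelmark and K.~M{\o}lmer, Phys. Rev. Lett. \textbf{112}, 170401 (2014).

\bibitem{Levy}
C.~D.~Cushen and R.~L.~Hudson, J. Appl. Probab. \textbf{8}, 454 (1971);
S.~Becker, N.~Datta, L.~Lami and C.~Rouz\'e, Commun. Math. Phys. \textbf{383}, 223 (2021).

\bibitem{Barry}
J.~F.~Barry \textit{et al.}, Rev. Mod. Phys. \textbf{92}, 015004 (2020).

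\end{thebibliography}

\end{document}
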